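\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Nor}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\im}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvweak}{\xrightarrow{\mathcal D}}
\newcommand{\cvprob}{\xrightarrow{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title{A replacement proof of the joint CLT for top eigenvalues of separable long memory sample covariance matrices}
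\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_N(\Gamma)=N^{-1}C_N^{1/2}Z\Gamma_nZ^*C_N^{1/2}$, where $Z$ is an $N\times n$ matrix with i.i.d.\ standardized entries, $C_N$ is bounded, and $\Gamma_n$ is, for instance, the autocovariance matrix of a long memory process. Tian proved a joint central limit theorem for the $m$ largest eigenvalues of this matrix when $N/n\to r\in(0,\infty)$.

We give a short proof. Starting from a multiple of $\Gamma_n$, we insert the rows of $Z$ one at a time and follow a single inverse matrix by the Sherman--Morrison formula. Tian's centering is the choice that makes this inverse nearly a martingale. One argument covers the diagonal, Gaussian and non-diagonal cases of the theorem. It needs only four moments and no decay rate for the spectrum of $\Gamma_n$. For non-Gaussian long memory data, this extends the range of the memory parameter from $(0,3/4)$ to $(0,1)$.
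\end{abstract}

\section{Introduction}

\paragraph{Background and related work.}
Let $Z$ be an $N\times n$ matrix of i.i.d.\ centered entries with unit variance, and let $C_N$ and $\Gamma_n$ be deterministic positive semi-definite Hermitian matrices. The associated separable sample covariance matrix is
\begin{equation}
S_N(\Gamma)=\frac1N\,C_N^{1/2}Z\Gamma_nZ^*C_N^{1/2}.
\end{equation}
For observations of a stationary process, $\Gamma_n$ is a positive semi-definite Toeplitz matrix $T_n=(\gamma(i-j))_{i,j\le n}$. We speak of long memory with parameter $\rho\in(0,1)$ if either
\begin{equation}\label{eq:LM1}
\gamma(h)=\frac{L(|h|)}{(1+|h|)^\rho},
\end{equation}
or
\begin{equation}\label{eq:LM2}
\gamma(h)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(x)e^{-\im hx}\dd x
\quad\text{with}\quad \varphi(x)=\frac{L(|x|^{-1})}{|x|^{1-\rho}},
\end{equation}
where $L$ is positive, locally bounded and slowly varying at infinity.

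Merlev\`ede, Najim and Tian \cite{MNT} found the fluctuations of $\lambda_1(S_N(T))$ for Gaussian entries and $C_N=I$. Tian \cite{Tian} then proved the joint CLT for any fixed number of top eigenvalues. His result has two parts. The first \cite[Theorem~2.7]{Tian} treats diagonal $C_N$ and $\Gamma_n$ under a sixth moment, and gives the Gaussian case by invariance. The second \cite[Theorem~2.10]{Tian} allows a non-diagonal $\Gamma_n$, normalized to have norm of order one. It requires either $\tr\Gamma_n=o(\sqrt n)$, or $\tr\Gamma_n^2=o(\sqrt n)$ and an eighth moment. These conditions restrict the non-Gaussian long memory result to $\rho<3/4$.

The proof in \cite{Tian} reduces an eigenvalue to a quadratic form in a resolvent. In the diagonal case it then uses truncation, concentration estimates, the analysis of the limiting Stieltjes transform in \cite{CH}, and resolvent estimates adapted from \cite{BLP}. In the non-diagonal case the vector and the resolvent are dependent, and a separate moment expansion is needed.

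Neighboring results concern other regimes. Cai, Han and Pan \cite{CHP} treat $C_N=I$ under four moments, with a slowly growing number of divergent spikes above a bounded bulk. Ding and Yang \cite{DY} locate the outliers of spiked separable matrices, and Wang and Qin \cite{WQ} recently obtained their distribution by local laws and cumulant expansions. Both of these papers assume that the population spectra are bounded and do not concentrate at zero, which excludes $T_n/\|T_n\|$.

\paragraph{Introduction to the results.}
We prove one statement, Theorem~\ref{th:main}, which contains both parts of Tian's CLT without the extra moment and trace conditions.

For diagonal $C_N$, the nonzero eigenvalues of $S_N(\Gamma)$ are those of $N^{-1}\sum_ic_ix_ix_i^*$, where the $x_i$ are i.i.d.\ with covariance $\Gamma_n$. We start from a deterministic sum $N^{-1}\sum_ib_i\Gamma_n$ and exchange $b_i\Gamma_n$ for $c_ix_ix_i^*$, one index at a time. For suitable $b_i$, the two terms have almost the same mean effect on an inverse matrix. The average of these $b_i$ turns out to be Tian's centering. The error is governed by one quantity $D$ satisfying $D\le KN^{-1/2}+o(1)D$, and the martingale that remains is close to a sum of independent variables.

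We work at a single real point of the spectrum. No complex analysis or limiting spectral law of $S_N(\Gamma)$ is used, and the data matrix is not truncated. Each row is independent of the inverse it meets, so the dependence problem of the non-diagonal case does not arise. The only input from random matrix theory is the classical bound $\E\|Z\|=O(\sqrt N)$.

The exchange of summands is Lindeberg's. Following an inverse through rank-one updates is familiar from \cite{BSS}. The closest method we know is the martingale interpolation between population and sample resolvents that Cheng and Montanari \cite{CM} use for ridge regression. Here we run such an interpolation at the location of an eigenvalue, after a rank-one regularization. The centering, the leading term and the covariance in Theorem~\ref{th:main} are those of \cite{Tian}.

We also prove the Toeplitz facts needed for the long memory corollary, so nothing from \cite{MNT,Tian} is assumed. For this part we borrow the limiting operator of \cite{MNT} and a dilation argument that \cite{Tian} adapts from \cite{Rao}. The results of \cite{Tian} that the CLT does not need, such as almost sure convergence and uniform approximation of eigenvectors, are not revisited.

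\paragraph{Organization.}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:toep} deals with Toeplitz matrices and Section~\ref{sec:conv} with first order convergence. The replacement argument is in Section~\ref{sec:exp}, and Section~\ref{sec:clt} deduces the CLT.

\paragraph{Notations.}
Eigenvalues $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ are listed with multiplicity. We write $\|\cdot\|$ for Euclidean, $L^2$ and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $d_{\mathcal{LP}}$ for the L\'evy--Prokhorov distance. Limits are taken as $N,n\to\infty$ with $N/n\to r\in(0,\infty)$, and estimates are meant for large $N$. The constant $K$ may change from line to line. Like the constants in $O(\cdot)$, it is deterministic and independent of $N$ and of the running indices. For vectors and matrices, $O(\cdot)$ refers to $\|\cdot\|$.

\section{Main theorems}\label{sec:main}

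\subsection{Spectral properties of Toeplitz matrices}
Let $\K$ be the operator on $L^2(0,1)$ with kernel $|x-y|^{-\rho}$, and put $d_n=n^{1-\rho}L(n)$.

\begin{prop}\label{prop:toep}
The operator $\K$ is compact, and $\lambda_1(\K)>\lambda_2(\K)>\cdots>0$. If $T_n$ satisfies \eqref{eq:LM1} or \eqref{eq:LM2}, there is $\kappa>0$ such that, for every fixed $j$,
\[
\lambda_j(T_n)/d_n\to\kappa\lambda_j(\K)\qquad\text{and}\qquad\|u_j\|_\infty\to0,
\]
where $u_j$ is a unit eigenvector of $T_n$ for $\lambda_j(T_n)$.
\end{prop}

\subsection{Convergence of largest eigenvalues}
Let $c_1,\dots,c_N$ be the eigenvalues of $C_N$ and $\bar c=N^{-1}\tr C_N$. Let $t_1\ge\dots\ge t_n$ be the eigenvalues of $\Gamma_n$, with orthonormal eigenvectors $u_1,\dots,u_n$. We use the following assumptions.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]
\item\label{A1} The entries of $Z$ are i.i.d., real or complex, with a fixed law such that $\E Z_{1,1}=0$, $\E|Z_{1,1}|^2=1$ and $\E|Z_{1,1}|^4<\infty$.
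\item\label{A2} $\sup_N\|C_N\|<\infty$, and $N^{-1}\sum_i\delta_{c_i}$ converges weakly to a probability measure $\nu_C\ne\delta_0$.
\item\label{A3} For each fixed $k$, $t_k\to a_k>0$. Moreover $a_k\to0$ as $k\to\infty$.
\item\label{A4} $C_N=\diag(c_1,\dots,c_N)$.
\end{enumerate}
Let $z_i$ be the $i$th column of $Z^*$ and $x_i=\Gamma_n^{1/2}z_i$. Under \ref{A4}, $S_N(\Gamma)$ has the same nonzero eigenvalues as
\[
M=\frac1N\Gamma_n^{1/2}Z^*C_NZ\Gamma_n^{1/2}=\frac1N\sum_{i=1}^Nc_ix_ix_i^*.
\]

\begin{prop}\label{prop:conv}
Under \ref{A1}--\ref{A4},
\[
\max_{l\le N}\Big\|\frac1N\sum_{i\le l}c_i(x_ix_i^*-\Gamma_n)\Big\|\cvprob0.
\]
In particular, $\lambda_j(S_N(\Gamma))\cvprob a_j\int x\dd\nu_C$ for every fixed $j$.
\end{prop}

\subsection{CLT for largest eigenvalues}
Fix $m\ge1$ and add a gap condition.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*},start=5]
\item\label{A5} $a_1>a_2>\dots>a_{m+1}$.
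\end{enumerate}
For $j\le m$, let $\theta_j$ be the largest real solution of
\begin{equation}\label{eq:theta}
\frac1N\sum_{i=1}^N\frac{c_i}{\theta_j-\zeta_jc_i}=1,
\qquad\text{where}\quad \zeta_j=\frac1N\sum_{k\ne j}\frac{t_k}{t_j-t_k}.
\end{equation}

\begin{Rq}\label{rq:theta}
Put $\tau=N^{-1}\tr\Gamma_n$. For every fixed $p$ we have $t_1/N\le\tau\le(pt_1+nt_{p+1})/N$, so \ref{A3} gives
\begin{equation}\label{eq:tau}
\tau\to0,\qquad N^{-1}\le K\tau.
\end{equation}
By \ref{A5}, $|t_j-t_k|\ge1/K$ for $k\ne j$. Hence $\omega:=\|C_N\||\zeta_j|=O(\tau)$, whereas $\bar c\to\int x\dd\nu_C>0$. On $(\omega,\infty)$, the function $\theta\mapsto N^{-1}\sum_ic_i/(\theta-\zeta_jc_i)$ is continuous and strictly decreasing, and it lies between $\bar c/(\theta+\omega)$ and $\bar c/(\theta-\omega)$. Thus $\theta_j$ exists for large $N$, and $|\theta_j-\bar c|\le\omega$.
\end{Rq}

Set $\alpha=|\E Z_{1,1}^2|^2$ and $\beta=\E|Z_{1,1}|^4-\alpha-2$. Define the random vector
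\[
\Lambda_m(\Gamma)=\sqrt N\Big(\frac{\lambda_j(S_N(\Gamma))}{t_j}-\theta_j\Big)_{1\le j\le m}
\]
and the $m\times m$ matrix $\Sigma^{(N)}$ with entries
\begin{equation}\label{eq:Sigma}
\Sigma^{(N)}_{i,j}=\frac{\tr C_N^2}{N}\Big(\delta_{ij}+\alpha|u_i^\top u_j|^2+\beta\sum_{k=1}^n|u_{i,k}|^2|u_{j,k}|^2\Big).
\end{equation}

\begin{Th}\label{th:main}
Assume \ref{A1}--\ref{A5}. For every $j\le m$,
\begin{equation}\label{eq:exp}
\sqrt N\Big(\frac{\lambda_j(S_N(\Gamma))}{t_j}-\theta_j\Big)=Y_j+o_P(1),
\qquad Y_j:=\frac1{\sqrt N}\sum_{i=1}^Nc_i\big(|z_i^*u_j|^2-1\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:clt}
d_{\mathcal{LP}}\big(\Lambda_m(\Gamma),\Nor(0,\Sigma^{(N)})\big)\to0.
\end{equation}
\end{Th}

The limit \eqref{eq:clt} is the conclusion of \cite[Theorem~2.10]{Tian}. The next two statements contain Theorem~2.7 and Corollaries~2.8 and~2.11 of that paper. By the \emph{Gaussian case} we mean that the entries of $Z$ are standard complex Gaussian, or that they are standard real Gaussian and $C_N,\Gamma_n$ are real.

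\begin{corol}\label{cor:diag}
Assume \ref{A1}--\ref{A3} and \ref{A5}. If $C_N$ and $\Gamma_n$ are diagonal, or in the Gaussian case,
\[
\Lambda_m(\Gamma)\cvweak\Nor\Big(0,\ (\E|Z_{1,1}|^4-1)\int x^2\dd\nu_C\;I_m\Big).
\]
\end{corol}

\begin{corol}\label{cor:toep}
Let $T_n$ satisfy \eqref{eq:LM1} or \eqref{eq:LM2} with any $\rho\in(0,1)$, and assume \ref{A1} and \ref{A2}. If $C_N$ is diagonal, or in the Gaussian case, then for every fixed $m$,
\[
\Lambda_m(T)\cvweak\Nor\Big(0,\ (1+|\E Z_{1,1}^2|^2)\int x^2\dd\nu_C\;I_m\Big).
\]
\end{corol}

\section{Proof of Proposition~\ref{prop:toep}}\label{sec:toep}

We use two facts on slow variation \cite[Theorems~1.2.1 and~1.5.6]{BGT}. First, $L(ns)/L(n)\to1$ uniformly for $s$ in compact subsets of $(0,\infty)$. Second, for every $\eta>0$ we have $L(s)/L(s')\le2\max\{s/s',s'/s\}^\eta$ when $s$ and $s'$ are large. Fix $0<\eta<\min(\rho,1-\rho)$. Since $L$ is locally bounded, the second fact gives, for large $n$ and all $s$ in the domain of $L$,
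\begin{equation}\label{eq:potter}
\frac{L(s)}{L(n)}\le K\max\Big\{\frac{1+s}n,\frac n{1+s}\Big\}^\eta.
\end{equation}
We also use the Fourier transform of the Riesz kernel \cite[Chapter~V, \S1]{Stein}: there is $\kappa_\rho>0$ such that
\begin{equation}\label{eq:riesz}
\kappa_\rho\langle f,\K f\rangle=\frac1{2\pi}\int_\R|\xi|^{\rho-1}|\hat f(\xi)|^2\dd\xi,
\qquad \hat f(\xi)=\int_0^1f(x)e^{-\im\xi x}\dd x.
\end{equation}
Both sides are bounded quadratic forms, so the identity extends from test functions to $L^2(0,1)$.

\paragraph{Convergence of the eigenvalues.}
Write $h=\lfloor nx\rfloor-\lfloor ny\rfloor$, and let $\K_n$ be the operator on $L^2(0,1)$ with kernel $k_n(x,y)=n\gamma(h)/d_n$. It acts as $T_n/d_n$ on step functions of mesh $1/n$ and vanishes on their orthogonal complement. We claim that $\|\K_n-\kappa\K\|\to0$, with $\kappa=1$ under \eqref{eq:LM1} and $\kappa=\kappa_\rho$ under \eqref{eq:LM2}.

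Under \eqref{eq:LM1}, $k_n(x,y)\to|x-y|^{-\rho}$ uniformly on $\{|x-y|\ge\eps\}$ for each $\eps>0$. Since $n|x-y|\le1+|h|\le n$, \eqref{eq:potter} gives $0\le k_n(x,y)\le K|x-y|^{-\rho-\eta}$. By Schur's test,
\[
\|\K_n-\K\|\le\sup_x\int_0^1\big|k_n(x,y)-|x-y|^{-\rho}\big|\dd y\to0.
\]

Under \eqref{eq:LM2},
\[
k_n(x,y)=\frac1{2\pi}\int_{|\xi|\le\pi n}\varphi_n(\xi)e^{-\im\xi h/n}\dd\xi,
\qquad\varphi_n(\xi)=\frac{\varphi(\xi/n)}{d_n}=|\xi|^{\rho-1}\frac{L(n/|\xi|)}{L(n)}.
\]
Here $\varphi_n(\xi)\to|\xi|^{\rho-1}$ for $\xi\ne0$, and $\varphi_n(\xi)\le K|\xi|^{\rho-1}\max\{|\xi|,|\xi|^{-1}\}^\eta$ by \eqref{eq:potter}. Split this integral and the one in \eqref{eq:riesz} at $|\xi|=A>1$. By dominated convergence, the low frequency part of $k_n$ tends uniformly to
\[
\frac1{2\pi}\int_{|\xi|\le A}|\xi|^{\rho-1}e^{-\im\xi(x-y)}\dd\xi,
\]
which is the kernel of the low frequency part of $\kappa_\rho\K$. The high frequency part of $\K_n$ is a Toeplitz matrix whose symbol, and hence whose norm, is at most $KA^{\rho-1+\eta}$. That of $\kappa_\rho\K$ has norm at most $A^{\rho-1}$ by Plancherel's theorem. Letting $n\to\infty$ and then $A\to\infty$ proves the claim.

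Thus $\K$ is compact, and it is positive definite by \eqref{eq:riesz}. Weyl's inequality gives $\lambda_j(T_n)/d_n\to\kappa\lambda_j(\K)>0$.

\paragraph{Simplicity.}
This step follows \cite[Lemma~3.2]{Tian}. Let $\K f=\lambda f$ with $\lambda>0$. As the kernel is real, it suffices to consider real $f$. By Young's inequality, $\K$ maps $L^p$ into $L^{p'}$ whenever $0\le1/p-1/p'<1-\rho$. Finitely many iterations show that $f$ is bounded. Therefore $g(x)=\lambda^{-1}\int_0^1|x-y|^{-\rho}f(y)\dd y$ is a continuous extension of $f$ to $\R$.

For $s>1$, the function $f_s=f(\cdot/s)$ satisfies $\int_0^s|x-y|^{-\rho}f_s(y)\dd y=\lambda s^{1-\rho}f_s(x)$ on $[0,s]$. Integrating against $f$ over $[0,1]$ gives $\int_0^sgf_s=s^{1-\rho}\int_0^1ff_s$, that is,
\[
\int_1^sgf_s=(s^{1-\rho}-1)\int_0^1ff_s.
\]
Divide by $s-1$ and let $s\downarrow1$ to get $f(1)^2=(1-\rho)\|f\|^2$. The linear form $f\mapsto f(1)$ is thus injective on the eigenspace, which must have dimension one.

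\paragraph{Delocalization.}
By the spectral decomposition of $T_n\ge0$, we have $\gamma(0)=(T_n)_{k,k}\ge\lambda_j(T_n)|u_{j,k}|^2$ for every $k$. Hence $\|u_j\|_\infty^2\le\gamma(0)/\lambda_j(T_n)\to0$.\qed

\section{Proof of Proposition~\ref{prop:conv}}\label{sec:conv}

From now on we write $C,\Gamma$ for $C_N,\Gamma_n$. For deterministic Hermitian $A$ and $B$, expanding in the coordinates of $z_i$ gives $\E z_i^*Az_i=\tr A$ and
\begin{equation}\label{eq:cov}
\cov(z_i^*Az_i,z_i^*Bz_i)=\tr AB+\alpha\tr AB^\top+\beta\sum_kA_{k,k}B_{k,k}.
\end{equation}
In particular, for a deterministic vector $v$,
\begin{equation}\label{eq:mom}
\var(z_i^*Az_i)\le K\|A\|_F^2,\qquad\E|z_i^*v|^4\le K\|v\|^4.
\end{equation}
Lata\l a's inequality \cite{Lat} states that a real matrix $X$ with independent centered entries satisfies
\[
\E\|X\|\le K\Big[\max_i\Big(\sum_k\E X_{i,k}^2\Big)^{1/2}+\max_k\Big(\sum_i\E X_{i,k}^2\Big)^{1/2}+\Big(\sum_{i,k}\E X_{i,k}^4\Big)^{1/4}\Big]
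\]
with a universal $K$. Applied to the real and imaginary parts of $Z$, it gives $\E\|Z\|\le K\sqrt N$.

Let $W_l=N^{-1}\sum_{i\le l}c_i(z_iz_i^*-I)$. Since $0\le\sum_{i\le l}c_iz_iz_i^*\le\|C\|Z^*Z$, we have $\max_l\|W_l\|=O_P(1)$. If $P$ is the orthogonal projection onto the span of $u_1,\dots,u_p$, then
\[
\|\Gamma^{1/2}W_l\Gamma^{1/2}\|\le t_1\|PW_lP\|+2\sqrt{t_1t_{p+1}}\,\|W_l\|.
\]
Each entry $u_k^*W_lu_{k'}$ is a sum of independent centered variables whose total variance is at most $K/N$, by \eqref{eq:mom}. For fixed $p$, Kolmogorov's maximal inequality therefore gives $\max_l\|PW_lP\|\cvprob0$. Letting $N\to\infty$ and then $p\to\infty$ proves the first assertion. The second follows by taking $l=N$ and using Weyl's inequality.\qed

\section{Proof of Theorem~\ref{th:main}: the expansion}\label{sec:exp}

Fix $j\le m$ and write $u=u_j$, $t=t_j$, $\theta=\theta_j$. Let $\F_l=\sigma(z_1,\dots,z_l)$.

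\paragraph{The interpolation.}
Put
\[
q=\frac{\zeta_j}\theta,\qquad b_i=\frac{c_i}{1-c_iq}.
\]
By Remark~\ref{rq:theta}, $q=O(\tau)$ and $b_i=c_i+O(\tau)$. Equation \eqref{eq:theta} says exactly that $N^{-1}\sum_ib_i=\theta$. Hence the matrices
\[
M_l=\frac1N\sum_{i\le l}c_ix_ix_i^*+\frac1N\sum_{i>l}b_i\Gamma,\qquad0\le l\le N,
\]
lead from $M_0=\theta\Gamma$ to $M_N=M$. Proposition~\ref{prop:conv} and $b_i-c_i=O(\tau)$ give $\max_l\|M_l-M_0\|\cvprob0$. We can thus choose a deterministic $\eps=\eps_N\to0$, with $\eps\ge\tau$, such that the decreasing events
\[
\Omega_l=\{\|M_i-M_0\|\le\eps\text{ for all }i\le l\}\in\F_l
\]
satisfy $\P(\Omega_N)\to1$.

The matrix $\theta tI-M_0$ is singular only in the direction $u$. We therefore set $H=\theta tI+uu^*$, so that
\[
G_0:=(H-M_0)^{-1}=uu^*+\sum_{k\ne j}\frac{u_ku_k^*}{\theta(t-t_k)}
\]
satisfies
\begin{equation}\label{eq:G0}
\|G_0\|\le K,\qquad G_0u=u,\qquad\frac1N\tr\Gamma G_0=q+\frac tN.
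\end{equation}
On $\Omega_l$, define $G_l=(H-M_l)^{-1}$. We also need the inverse with the $i$th summand left out:
\[
R_i=\Big(H-M_{i-1}+\frac{b_i}N\Gamma\Big)^{-1}\ \text{ on }\Omega_{i-1},\qquad R_i=G_0\ \text{ off }\Omega_{i-1}.
\]
By the Neumann series these inverses exist, and
\begin{equation}\label{eq:close}
G_l=G_0+O(\eps)\ \text{ on }\Omega_l,\qquad R_i=G_0+O(\eps)\ \text{ everywhere}.
\end{equation}
The matrix $R_i$ is Hermitian and $\F_{i-1}$-measurable, so \eqref{eq:mom} applies conditionally to forms built from it.

\paragraph{One exchange.}
Let $q_i=N^{-1}x_i^*R_ix_i$. On $\Omega_i$, the matrix $N^{-1}c_ix_ix_i^*=M_i-M_{i-1}+N^{-1}b_i\Gamma$ has norm $O(\eps)$, so $|c_iq_i|\le1/2$. On this event, the Sherman--Morrison formula and the Neumann series give
\begin{equation}\label{eq:SM}
G_i=R_i+\frac1N\,\frac{c_i}{1-c_iq_i}\,R_ix_ix_i^*R_i,\qquad
G_{i-1}=R_i+\frac{b_i}NR_i\Gamma R_i+O(N^{-2}),
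\end{equation}
and the choice of $b_i$ gives
\[
\Big|\frac{c_i}{1-c_iq_i}-b_i\Big|\le K|q_i-q|.
\]
Subtract the two identities in \eqref{eq:SM} and sum over $i\le l$. For every $k\le n$, we obtain
\begin{equation}\label{eq:tele}
\big|u_k^*(G_l-G_0)u_k-V_{l,k}\big|\le K\mathcal E_k\qquad\text{on }\Omega_l,
\end{equation}
where
\[
V_{l,k}=\frac1N\sum_{i\le l}b_i\,u_k^*R_i(x_ix_i^*-\Gamma)R_iu_k,\qquad
\mathcal E_k=\frac1N+\frac1N\sum_{i=1}^N|q_i-q|\,|x_i^*R_iu_k|^2.
\]
These two variables are defined on the whole probability space. The sequence $(V_{l,k})_l$ is a martingale, and $\E V_{l,k}^2\le K/N$ by \eqref{eq:mom}.

\paragraph{Estimation of the remainder.}
Consider the finite quantity
\[
D=\max_{i\le N}\,\max_{k\le n}\ \E\big|u_k^*(R_i-G_0)u_k\big|.
\]
By \eqref{eq:G0},
\[
q_i-q=\frac1N\big(x_i^*R_ix_i-\tr\Gamma R_i\big)+\frac1N\sum_{p=1}^nt_p\,u_p^*(R_i-G_0)u_p+\frac tN.
\]
Given $\F_{i-1}$, the first term has second moment at most $KN^{-2}\|\Gamma^{1/2}R_i\Gamma^{1/2}\|_F^2\le K\tau/N$. The second term is $\F_{i-1}$-measurable, with $L^1$ norm at most $\tau D$. The third is $O(\sqrt{\tau/N})$ by \eqref{eq:tau}. Since $\E(|x_i^*R_iu_k|^4\mid\F_{i-1})\le K$, the conditional Cauchy--Schwarz inequality yields
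\begin{equation}\label{eq:rem}
\E\,\mathcal E_k\le K\big(\sqrt{\tau/N}+\tau D\big).
\end{equation}
Now $R_i-G_0$ vanishes off $\Omega_{i-1}$, and it equals $G_{i-1}-G_0+O(N^{-1})$ on $\Omega_{i-1}$. So \eqref{eq:tele} with $l=i-1$, together with \eqref{eq:rem}, gives
\[
D\le KN^{-1/2}+K\tau D.
\]
As $\tau\to0$, it follows that $D\le KN^{-1/2}$. Substituting this in \eqref{eq:rem}, we get
\begin{equation}\label{eq:small}
\E\,\mathcal E_j\le K\sqrt{\tau/N}=o(N^{-1/2}).
\end{equation}

\paragraph{The martingale term.}
Since $\Gamma^{1/2}u=\sqrt t\,u$,
\[
V_{N,j}-\frac{tY_j}{\sqrt N}=\frac1N\sum_{i=1}^N(z_i^*A_iz_i-\tr A_i),\qquad
A_i=\Gamma^{1/2}(b_iR_iuu^*R_i-c_iuu^*)\Gamma^{1/2}.
\]
We have $R_iu=u+O(\eps)$ and $b_i=c_i+O(\eps)$, so $\|A_i\|_F\le K\eps$. The summands are martingale differences, and by \eqref{eq:mom} the right side has second moment at most $K\eps^2/N$. Combining this with \eqref{eq:tele} and \eqref{eq:small} gives
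\begin{equation}\label{eq:Guu}
\sqrt N\,(u^*G_Nu-1)=tY_j+o_P(1)\qquad\text{on }\Omega_N.
\end{equation}

\paragraph{From the inverse to the eigenvalue.}
Work on $\Omega_N$, and let $w$ be a unit eigenvector of $M$ for $\lambda=\lambda_j(M)=\lambda_j(S_N(\Gamma))$. Weyl's inequality gives $|\lambda-\theta t|\le\eps$. Applying $G_N$ to $(H-M)w=(\theta t-\lambda)w+(u^*w)u$, we find
\begin{equation}\label{eq:w}
w=(\theta t-\lambda)G_Nw+(u^*w)G_Nu.
\end{equation}
Since $G_Nu=u+O(\eps)$, this shows that $w=(u^*w)u+O(\eps)$. Hence $|u^*w|=1+O(\eps)$, and also $u^*G_Nw=u^*w+O(\eps)$. Multiplying \eqref{eq:w} by $u^*$, we conclude that
\[
\lambda-\theta t=\frac{u^*w}{u^*G_Nw}\,(u^*G_Nu-1)=(1+O(\eps))\,(u^*G_Nu-1).
\]
As $\E Y_j^2\le K$ and $\P(\Omega_N)\to1$, the expansion \eqref{eq:exp} follows from \eqref{eq:Guu}.\qed

\section{Proof of Theorem~\ref{th:main}: the CLT and its corollaries}\label{sec:clt}

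\paragraph{CLT for $(Y_1,\dots,Y_m)$.}
This vector is a sum of $N$ independent centered vectors. By \eqref{eq:cov} with $A=u_iu_i^*$ and $B=u_ju_j^*$, its covariance matrix is $\Sigma^{(N)}$. These matrices are bounded, so it suffices to prove \eqref{eq:clt} along subsequences on which $\Sigma^{(N)}$ has a limit $\Sigma$. The $c_i$ are bounded, so Lindeberg's condition holds once the variables $|z_1^*v|^4$, over all $n$ and all unit vectors $v$, are uniformly integrable.

To check this, split each entry of $Z$ as $Z'_{i,k}+Z''_{i,k}$, where $Z'_{i,k}$ is $Z_{i,k}\ind_{\{|Z_{i,k}|\le s\}}$ minus its mean. Write $z_1^*v=\xi'+\xi''$ accordingly. Expanding the powers gives $\E|\xi'|^6\le K_s$ and $\E|\xi''|^4\le3\E|Z''_{1,1}|^4$, where $K_s$ depends only on $s$. Considering the larger of $|\xi'|$ and $|\xi''|$, we get
\[
\E\,|z_1^*v|^4\ind_{\{|z_1^*v|>2y\}}\le16\big(K_s\,y^{-2}+3\E|Z''_{1,1}|^4\big).
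\]
The right side does not depend on $n$ or $v$, and it tends to $0$ when $y\to\infty$ and then $s\to\infty$.

Lindeberg's theorem and \eqref{eq:exp} now give $\Lambda_m(\Gamma)\cvweak\Nor(0,\Sigma)$ along the subsequence. The laws $\Nor(0,\Sigma^{(N)})$ have the same limit, which proves \eqref{eq:clt}.\qed

\paragraph{Proof of Corollary~\ref{cor:diag}.}
By \ref{A2}, $N^{-1}\tr C^2\to\int x^2\dd\nu_C$. If $\Gamma$ is diagonal, we may take coordinate vectors for the $u_j$. The bracket in \eqref{eq:Sigma} is then $(1+\alpha+\beta)\delta_{ij}=(\E|Z_{1,1}|^4-1)\delta_{ij}$. In the Gaussian case, the law of $Z$ is invariant under left and right multiplication by unitary matrices (orthogonal ones for real entries). We may therefore diagonalize $C$ and $\Gamma$ without changing the law of $\Lambda_m(\Gamma)$.\qed

\paragraph{Proof of Corollary~\ref{cor:toep}.}
The vector $\Lambda_m(\Gamma)$ does not change when $\Gamma$ is multiplied by a positive number. By Proposition~\ref{prop:toep}, $\Gamma=T_n/d_n$ satisfies \ref{A3} and \ref{A5} for every $m$. The Gaussian case follows from Corollary~\ref{cor:diag}, since there $\beta=0$. For diagonal $C$ we apply Theorem~\ref{th:main}. The matrix $T_n$ is real, so we may take the $u_j$ real, and then $u_i^\top u_j=\delta_{ij}$. Moreover $\sum_k|u_{i,k}|^2|u_{j,k}|^2\le\|u_j\|_\infty^2\to0$. Hence $\Sigma^{(N)}\to(1+\alpha)\int x^2\dd\nu_C\;I_m$.\qed

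\begin{Rq}
The closing remark of \cite{Tian} mentions two possible extensions for non-Gaussian entries. Corollary~\ref{cor:toep} gives one of them, the remaining range of $\rho$. The other, non-diagonal $C_N$, is not treated here: our argument uses \ref{A4} to write $M$ as a sum of independent rank-one matrices.
\end{Rq}

\end{document}
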